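# A short proof of the Gohla–Thom theorem on soficity of central extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gohla and Thom proved that a cosystolic inequality, together with a weak form of permutation stability, forces certain finite central extensions to be non-sofic. We prove their theorem at full strength in about a page, using only counting and covering spaces. We also give a short, complete proof of the cosystolic inequality needed to apply it to lattices in $\mathrm{Sp}_{2d}(\mathbb Q_p)$. No theorem on high-dimensional expanders is assumed.

## 1. Statements and earlier work

### The hypotheses

Given finite sets $V_n$, a statement holds for *almost all* $v$ if the proportion of $v\in V_n$ satisfying it tends to $1$. A *sofic approximation* of a countable group $\Gamma$ assigns to each $g\in\Gamma$ a permutation $v\mapsto vg$ of each $V_n$, so that for all fixed $g,h$ and almost all $v$,
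$$(vg)h=v(gh),\qquad vg\ne vh\ \text{ if } g\neq h .$$
The group is *sofic* if it has a sofic approximation.

Following [GT, Definition 3.7], $\Gamma$ is *stable in finite actions* if the limit action of each sofic approximation embeds, as a measured $\Gamma$-Boolean algebra, in a metric ultraproduct of finite $\Gamma$-actions. We use only the following consequence.

> **(S)** Let $\Sigma$ be a finite set of colours, $F\subset\Gamma$ a finite set, and $R\subset\Sigma^F$. Say that a colouring $\chi$ *obeys the rule $R$ at $x$* if $(\chi(xg))_{g\in F}\in R$. Suppose some sofic approximation has colourings that obey $R$ at almost all points. Then for each $\varepsilon>0$, some finite transitive $\Gamma$-set $X$ has a colouring that violates $R$ at fewer than $\varepsilon|X|$ points.

This just unwinds the definition. The colour classes form a partition in the limit action, and each forbidden pattern is a null intersection of translates of colour classes. The embedding preserves this. So in some factor of the ultraproduct the forbidden patterns have total measure less than $\varepsilon$. An invariant measure is uniform on each orbit, so they have density less than $\varepsilon$ on some orbit.

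By a *complex* we mean the quotient of a simplicial complex by a free simplicial action. The second hypothesis concerns a finite connected complex $K$ and an abelian group $A$.

> **(C)** There is $\varepsilon>0$ such that, on every connected finite cover of $K$, every $A$-valued $2$-cocycle supported on less than an $\varepsilon$-fraction of the triangles is a coboundary.

Suppose $K$ is a finite classifying space of $\Gamma$, or its $3$-skeleton. Then (C) is the "cosystolic inequality in dimension 2 for all finite transitive actions" of [GT, Definition 2.8]. Indeed, a cochain on $K$ with coefficients in $A^X$ is an $A$-valued cochain on the cover with fibre $X$. Putting other positive weights on the triangles of $K$ only changes $\varepsilon$.

### The results

**Theorem 1.** *Let $1\to A\to\tilde\Gamma\to\Gamma\to1$ be a central extension with $A$ finite. Suppose that $\Gamma=\pi_1K$, where $K$ and $A$ satisfy* (C), *and that $\Gamma$ is stable in finite actions. If $\tilde\Gamma$ is sofic, then the extension splits over a finite-index subgroup of $\Gamma$.*

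*In particular, if $\Gamma$ is residually finite and $\tilde\Gamma$ is not, then $\tilde\Gamma$ is not sofic.*

The last sentence contains the main theorem of Gohla and Thom [GT, Theorem 3.13]. Section 2 is its entire proof. The rest of the paper checks the hypotheses in their example.

**Theorem 2.** *For each $d\ge2$ there are $p_0$ and $\varepsilon_0>0$ with the following property. Let $p\ge p_0$ be prime, and let $Y$ be the quotient of the Bruhat–Tits building of $\mathrm{Sp}_{2d}(\mathbb Q_p)$ by a torsion-free cocompact lattice. Let $1\le k<d$, and let $z$ be a $k$-cocycle on $Y$, with values in any abelian group, that is not a coboundary. Then at least an $\varepsilon_0$-fraction of the $d$-simplices of $Y$ have a face on which $z\neq0$.*

The group $\Gamma_p=\mathrm U(2d)\cap\mathrm{Sp}_{2d}(\mathbb Z[i,1/p])$ is the group of unitary $d\times d$ quaternion matrices over $\mathbb Z[1/p]$. For odd $p$ it embeds as a cocompact lattice in $\mathrm{Sp}_{2d}(\mathbb Q_p)$. Let $\Gamma\le\Gamma_p$ be torsion-free of finite index, so that it is also a lattice in $\mathrm{PSp}_{2d}(\mathbb Q_p)$. Let $\tilde\Gamma$ be its preimage in the universal topological central extension of $\mathrm{Sp}_{2d}(\mathbb Q_p)$.

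**Corollary 3.** *Let $d\geq3$ and let $p$ be a sufficiently large prime. If this lattice $\Gamma$ is stable in finite actions, then $\tilde\Gamma$ is not sofic.*

For $d\ge4$ this is the statement in the abstract of [GT].

### Earlier proofs

Gohla and Thom first modify a sofic approximation so that $A$ acts exactly and freely. They then study normed cohomology with coefficients built from measured Boolean algebras. The extension class vanishes in the limit action by the Lyndon–Hochschild–Serre spectral sequence; their Remark 3.5 sketches an alternative to this step using edge labels. Non-vanishing comes from a metric Shapiro lemma and an isometry theorem for the reduced cohomology of ultraproducts. To verify (C), they combine theorems of Kaufman–Mass [KM], Evra–Kaufman [EK] and Oppenheim [O1].

The simplest later treatment I know is that of Chapman, Dikstein and Lubotzky [CDL]. It is combinatorial, but it assumes flexible stability, which is a stronger hypothesis. It is written for $A=\mathbb Z/2$, with a remark that other $A$ can be handled. It repairs the action of the central involution in three stages, and then compares the quotient almost action with a nearby action. It quotes (C) from [EK].

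### What is new

The contribution is a simpler proof. As in both papers, the aim is to find a sparse cocycle representing the extension on a finite cover.

* **Theorem 1.** We never repair the action of $A$. The single formula $v*g=\min\{v\gamma:\gamma\text{ lifts }g\}$ gives both an approximation of $\Gamma$ and a colouring of it. Only a local rule for this colouring is transferred to a finite action. This removes the cohomology of limit actions and the spectral sequence from [GT]. It also removes the repair lemmas, the comparison of actions and the stronger hypothesis from [CDL].
* **Theorem 2.** This result is known in substance [KKL, EK, KM, DD], and both papers import it from the theory of high-dimensional expanders. We prove it from textbook facts about buildings. Sorting faces by type reduces all the spectral input to one operator estimate, Lemma 4. No correction algorithm or analysis of "fat" faces is needed.

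Section 3 uses several known ideas. Minimal cochains come from [KKL, EK], and the comparison of $L^2$-norms of successive averages from Dikstein–Dinur [DD]. Lemma 4 is a version of Garland's method [Ga], in the form of angles between projections [DJ, O2]. Lemma 5 is the cone argument of Gromov [Gr] and Lubotzky–Meshulam–Mozes [LMM]. We prove everything we use from these sources.

## 2. Proof of Theorem 1

**Step 1: take the least lift.** Let $(V_n)$ be a sofic approximation of $\tilde\Gamma$, and order each $V_n$ linearly. For $v\in V_n$ and $g\in\Gamma$ put
$$v*g=\min\{v\gamma:\ \gamma\in\tilde\Gamma\text{ lifts }g\},$$
and let $c(v,g)$ be a lift attaining the minimum.

Fix $g,h\in\Gamma$. As $\gamma$ runs through the lifts of $h$, the product $c(v,g)\gamma$ runs through the lifts of $gh$. Only finitely many lifts are involved, so for almost all $v$,
$$
\begin{gathered}
(v*g)*h=v*(gh),\qquad v*g\ne v*h\ \text{ if }g\ne h,\\
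c(v,g)\,c(v*g,h)=c(v,gh).
\end{gathered}\tag{1}
$$

Let $W_n=\{v:v*1=v\}$. Taking $h=1$ in (1) shows that $v*g\in W_n$ for almost all $v$. The map $v\mapsto v*1$ is at most $|A|$-to-one, so $|W_n|\ge(1/|A|-o(1))|V_n|$. Hence (1) also holds for almost all $v\in W_n$.

Taking $h=g^{-1}$ shows that $v\mapsto v*g$ injects almost all of $W_n$ into $W_n$. Extend this injection to a permutation of $W_n$, still written $v*g$. Only $o(|W_n|)$ values change, so (1) remains true for almost all $v\in W_n$. In particular, $(W_n,*)$ is a sofic approximation of $\Gamma$.

**Step 2: transfer the lifts to a finite cover.** Orient the edges of $K$. A spanning tree assigns to each edge $e$ an element $g_e\in\Gamma$, so that the product along a based loop is its class in $\Gamma$. Here and below, an edge traversed backwards contributes the inverse. A finite $\Gamma$-set $X$ defines a cover $K_X$. Over an edge $e$ from $u$ to $u'$, it has edges $(e,x)$ from $(u,x)$ to $(u',xg_e)$.

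Let a *colour* be a choice of a lift in $\tilde\Gamma$ of $g_e$ for every edge $e$. There are finitely many colours. A colouring $\chi$ of $X$ labels the edge $(e,x)$ by $\chi(x)_e$. Call a triangle of $K_X$ *flat* if the product of the labels around it is $1$.

Choose a corner of each triangle $t$ of $K$, and let $(t,x)$ be the lift of $t$ whose chosen corner has second coordinate $x$. The condition

$$\text{“}(t,x)\text{ is flat for every triangle }t\text{ of }K\text{”}$$

involves only the colours $\chi(xg)$ for $g$ in a fixed finite set. So it is a rule $R$ as in (S), independent of $X$.

Colour $v\in W_n$ by $(c(v,g_e))_e$. By (1), for fixed $g$ and almost all $v$, the $e$-entry of the colour of $v*g$ is
$$c(v,g)^{-1}\,c(v,gg_e).$$
The product of such terms around a triangle telescopes to $1$. Thus $R$ holds at almost all $v$. Apply (S) with the $\varepsilon$ from (C). We obtain a connected finite cover $Y=K_X$, labelled so that less than an $\varepsilon$-fraction of its triangles are not flat.

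**Step 3: make every triangle flat.** The product of the labels around an oriented triangle $\tau$ of $Y$ is an element $z_\tau\in A$. Since $A$ is central, it does not depend on the starting corner.

On a tetrahedron $0123$ with edge labels $\ell_{ij}$, we have $\ell_{ij}\ell_{jk}=z_{ijk}\ell_{ik}$. The two bracketings of $\ell_{01}\ell_{12}\ell_{23}$ give
$$z_{012}\,z_{023}=z_{123}\,z_{013}.$$
So $z$ is a cocycle. By (C), $z=\delta b$ for an $A$-valued $1$-cochain $b$.

Divide each edge label by the value of $b$ on that edge. The labels still lift the $g_e$, and now every triangle is flat. Multiplying labels along loops therefore defines a homomorphism $\pi_1Y\to\tilde\Gamma$ that lifts the inclusion $\pi_1Y\le\Gamma$. This is the required splitting.

Its image has finite index in $\tilde\Gamma$ and is isomorphic to a subgroup of $\Gamma$. So if $\Gamma$ is residually finite, then so is $\tilde\Gamma$. ∎

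## 3. Proof of Theorem 2

Coefficients are now written additively. Constants in $\lesssim$ and $O(\cdot)$ depend only on $d$. We use the following standard facts about the building $B$ of $G=\mathrm{Sp}_{2d}(\mathbb Q_p)$; see [AB].

* **(B1)** $B$ is a contractible, locally finite, pure $d$-dimensional simplicial complex. Each *chamber* (maximal simplex) has one vertex of each type in $I=\{0,\dots,d\}$. The group $G$ acts properly, preserves types, and is transitive on chambers.
* **(B2)** Any two chambers containing a simplex $\sigma$, possibly empty, are joined by a sequence of chambers containing $\sigma$ in which consecutive ones share a face of codimension one.
* **(B3)** The link of a simplex of codimension two is a $(p+1)$-regular bipartite graph. It is complete, or the incidence graph of a projective plane, or that of a generalized quadrangle.
* **(B4)** The link of a nonempty, non-maximal simplex is a finite spherical building, of dimension $m$ say. Any two of its simplices lie in an *apartment*, which is a triangulated $m$-sphere with at most $2^dd!$ chambers. An intersection of apartments that contains a chamber is an intersection of closed hemispheres in any one of those apartments.

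A torsion-free lattice acts freely on $B$ and preserves types. So distinct simplices containing a given nonempty simplex have distinct images in $Y$. Thus links in $Y$ are the same as links in $B$.

Let $\Omega$ be the set of chambers of $Y$, with the uniform probability measure. For $T\subset I$, write $\omega_T$ for the face of type $T$ of a chamber $\omega$. Let $P_T$ be conditional expectation given $\omega_T$, an orthogonal projection on $L^2(\Omega)$. In particular, $P_\emptyset$ takes the mean. Put
$$\eta=\frac{\sqrt{2p}}{p+1},$$
and assume that $p$ is large enough that $d\eta\le\frac12$.

**Lemma 4.** *For all $S,T\subset I$, we have $\|P_SP_T-P_{S\cap T}\|\lesssim\eta$.*

*Proof.* Let $N$ be the biadjacency matrix of a graph in (B3), and let $U$ be the all-ones matrix. Counting paths gives, in the three cases,
$$N=U,\qquad NN^{\mathsf T}=p\,\mathrm{Id}+U,\qquad NN^{\mathsf T}N=2pN+U.$$
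So $N/(p+1)$ has norm at most $\eta$ on vectors of mean zero.

Put $Q_i=P_{I\setminus\{i\}}$ and $D_i=1-Q_i$. For $i\ne j$, split $L^2(\Omega)$ according to the face of type $I\setminus\{i,j\}$. Each summand consists of the functions on the edges of a graph in (B3). The operators $Q_i$ and $Q_j$ average over the edges sharing an endpoint on one side or the other.

In each summand both operators fix the constants. On the orthogonal complement of the constants, $\|Q_iQ_j\|\le\eta$. There we therefore have $Q_i+Q_j\le1+\eta$, that is, $D_i+D_j\ge1-\eta$. Consequently, on all of $L^2(\Omega)$,
$$\|Q_iQ_j-Q_jQ_i\|\le2\eta,\qquad (D_i+D_j)^2\ge(1-\eta)(D_i+D_j).\tag{2}$$

The second inequality says that $D_iD_j+D_jD_i\ge-\eta(D_i+D_j)$. Summing over pairs, we see that $\Delta=\sum_{i\notin T}D_i$ satisfies
$$\Delta^2\ge(1-d\eta)\Delta\ge\tfrac12\Delta.$$
By (B2), the kernel of $\Delta$ is the range of $P_T$. Hence $\|(1-P_T)f\|\le2\|\Delta f\|$ for all $f$.

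Let $M$ be any product of at most $2d+2$ factors $Q_i$ in which exactly the indices $i\notin T$ occur. For each such $i$, moving a factor $Q_i$ to the left end changes $M$ by $O(\eta)$, by (2). Since $D_iQ_i=0$, this gives $\|D_iM\|\lesssim\eta$. Also $P_TM=P_T$, so
$$\|M-P_T\|=\|(1-P_T)M\|\le2\|\Delta M\|\lesssim\eta.$$
Apply this to $M_S=\prod_{i\notin S}Q_i$, to $M_T=\prod_{i\notin T}Q_i$, and to $M_SM_T$. They are within $O(\eta)$ of $P_S$, $P_T$ and $P_{S\cap T}$ respectively, which proves the lemma. ∎

For a cochain $f$ on $Y$ or on a link, let $|f|$ be the expected number of faces of a uniformly random chamber on which $f\ne0$. In links we use augmented chains and cochains. Thus the empty simplex has dimension $-1$, and the only cochain of degree $-2$ is $0$.

**Lemma 5.** *Let $L$ be an $m$-dimensional link as in* (B4), *and let $-1\le j<m$. For every $j$-cochain $f$ on $L$, there is a $(j-1)$-cochain $b$ with $|f-\delta b|\lesssim|\delta f|$.*

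*Proof.* Fix a chamber $\omega$ of $L$. For a simplex $\rho$, let $H(\rho)$ be the intersection of all apartments containing $\omega$ and $\rho$. By (B4), it is either an $m$-sphere or star-shaped about an interior point of $\omega$. In both cases its reduced homology vanishes below degree $m$. Also $H(\rho')\subset H(\rho)$ whenever $\rho'\subset\rho$.

By induction on $\dim\rho<m$, we can therefore choose integral chains $h\rho$ in $H(\rho)$, with $h$ extended linearly, such that
$$\partial h\rho=\rho-h\partial\rho.$$
Indeed, by induction the right side is a cycle in $H(\rho)$. Each $h\rho$ lies in one apartment, so it involves $O(1)$ simplices.

Let $g$ be a uniformly random type-preserving automorphism of $L$, and put $b_g=f\circ ghg^{-1}$. For each $j$-simplex $\rho$,
$$(f-\delta b_g)(g\rho)=(\delta f)(gh\rho).$$
These automorphisms are transitive on chambers by (B1). So for each $(j+1)$-simplex $\tau$, the probability that $(\delta f)(g\tau)\ne0$ is at most $|\delta f|$. The displayed quantity is therefore nonzero with probability $O(|\delta f|)$.

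Summing over the $j$-faces $\rho$ of a chamber, and averaging over chambers, gives $\mathbb E_g|f-\delta b_g|\lesssim|\delta f|$. Some $g$ does at least as well as the average. ∎

**Proof of Theorem 2.** A chamber has $O(1)$ faces, so it suffices to bound $|z|$ below by a positive constant depending only on $d$. We may assume that $z$ minimizes $\mu=|z|$ in its cohomology class. Since $z$ is not a coboundary, $\mu>0$.

Below, $J$ ranges over the $(k+1)$-element subsets of $I$. Let $u_J\in L^2(\Omega)$ be the indicator of $\{\omega: z(\omega_J)\ne0\}$. Then
$$P_Ju_J=u_J,\qquad \mu=\sum_J\mathbb E\,u_J=\sum_J\|u_J\|^2.$$
We claim that, for $1\le|T|\le k+1$,
$$\sum_{J\supset T}P_Tu_J\ \lesssim\ \sum_{J\not\supset T}P_Tu_J\qquad\text{pointwise.}\tag{3}$$

Fix an oriented simplex $\sigma$ of type $T$. Its link $L$ has dimension $d-|T|$. Define a cochain of degree $k-|T|$ on $L$ by $f(\rho)=z(\sigma\rho)$, where $\sigma\rho$ denotes the join. On chambers containing $\sigma$, the left side of (3) equals $|f|$.

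Take $b$ from Lemma 5. Define a $(k-1)$-cochain $b'$ on $Y$ by $b'(\sigma\rho)=(-1)^{|T|}b(\rho)$, and by $b'=0$ on simplices not containing $\sigma$. Subtracting $\delta b'$ from $z$ replaces $f$ by $f-\delta b$ and changes no other value of $z$. By minimality,
$$|f|\le|f-\delta b|\lesssim|\delta f|.$$
On the other hand, $\delta z=0$ gives
$$(\delta f)(\rho)=\sum_{v\in\sigma}\pm\, z\big((\sigma\setminus v)\rho\big).$$
None of the simplices on the right has a type containing $T$. So $|\delta f|$ is at most a constant times the right side of (3). This proves the claim.

For $0\le t\le k+1$, put
$$a_t=\max\{\|P_Tu_J\|:\ T\subset J,\ |T|\le t\}.$$
Then $a_0\le\mu$ and $\sqrt\mu\lesssim a_{k+1}$. If $|T|=t$ and $J\not\supset T$, then $|T\cap J|<t$, so Lemma 4 gives
$$\|P_Tu_J\|=\|P_TP_Ju_J\|\le a_{t-1}+O(\eta\sqrt\mu).$$
All terms in (3) are nonnegative. Taking norms there gives
$$a_t\lesssim a_{t-1}+\eta\sqrt\mu\qquad(1\le t\le k+1).$$
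Iterating, we obtain
$$\sqrt\mu\le C\,(\mu+\eta\sqrt\mu),$$
where $C$ depends only on $d$. Once $p$ is large enough that $C\eta\le\frac12$, this forces $\mu\ge1/(4C^2)$. ∎

## 4. Proof of Corollary 3

The example rests on one arithmetic fact, which [GT] and [CDL] also quote. It is not used in Theorem 1 or Theorem 2.

> **Fact** ([DGLT, Section 5], following Deligne [De]). For $d\ge3$ and every sufficiently large prime $p$, the group $\Gamma_p$ is a cocompact lattice in $\mathrm{Sp}_{2d}(\mathbb Q_p)$. The universal topological central extension of $\mathrm{Sp}_{2d}(\mathbb Q_p)$ has cyclic kernel $A$ of order $p-1$. The preimage of $\Gamma_p$ in it is not residually finite.

The group $\tilde\Gamma$ has finite index in that preimage, so it is not residually finite either. The group $\Gamma$ is the fundamental group of the finite complex $K=\Gamma\backslash B$. It is finitely generated and linear, hence residually finite by Mal'cev's theorem.

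Theorem 2, with $k=2$, applies to every connected finite cover $Y$ of $K$. Each triangle of $Y$ lies in at most $r$ chambers, for some $r=r(d,p)$, and $Y$ has at most $\binom{d+1}{3}|\Omega|$ triangles. Hence (C) holds with
$$\varepsilon=\frac{\varepsilon_0}{r\binom{d+1}{3}}.$$
Theorem 1 now gives the corollary. ∎
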